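\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{center} \large \bf A short proof of factoriality and birational rigidity\\
for two families of singular quartic three-folds
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}\small
Pukhlikov proved that a general quartic three-fold with one singular
point of type $A_3$, or with two singular points of types $A_2$ and
$A_1$, is factorial and birationally rigid, and found its group of
birational self-maps. We give a short proof of these results that
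uses no earlier theorem about quartics. Its main step is a linear
bound for the multiplicity of a mobile system along a generator of
the exceptional cone.

Bibliography: 16 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. The two families.} We work over ${\mathbb C}$. Let
$V\subset\PP^4$ be the quartic
\begin{equation}\label{eq}
x_0^2q_2+x_0q_3+q_4=0,
\end{equation}
where $q_i$ is a form of degree $i$ in $x_1,\dots,x_4$ and $q_2$ has
rank 3. Let $V_1\to V$ be the blow-up of $o_1=(1:0:0:0:0)$, with the
exceptional cone $Q_1=\{q_2=0\}\subset\PP^3$. Following \cite{P}, we
say that $V$ is

--- {\it of the first type}, if $o_1$ is its only singular point and
the vertex $o_2$ of $Q_1$ is an ordinary double point of $V_1$;

--- {\it of the second type}, if $V_1$ is non-singular along $Q_1$
and $V$ has just one more singular point $o_2$, an ordinary double
point.

Analytically the singularities are $z_1^2+z_2^2+z_3^2+z_4^k=0$, with
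$k=4$ for the first type and $k=3,2$ for the second. In both cases
the blow-up $V_2\to V_1$ of $o_2$ is non-singular, with the
exceptional quadric $Q_2\cong\PP^1\times\PP^1$. Let
$\ell\subset\PP^4$ be the line through $o_1$ and the (possibly
infinitely near) point $o_2$. We make two assumptions.

(R1) The line $\ell$ is not contained in $V$, the equations
$q_2=q_3=q_4=0$ define 24 distinct points, and, for the second type,
only finitely many lines on $V$ pass through $o_2$.

(R2) The section of $V$ by any plane containing $\ell$ is a reduced
curve of multiplicity at most 3 at $o_1$.

Both are among the conditions of general position of
\cite[0.2, 0.3, 3.1, 4.1]{P}. The further conditions of
\cite[5.3, 5.5]{P} are not needed.\vspace{0.3cm}

{\bf 0.2. The main results.} Let $H$ be the hyperplane class. A
divisor and its pull back are written in the same way.

{\bf Theorem 0.1.} {\it We have $\Pic V_2=\ZZ H\oplus\ZZ
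Q_1\oplus\ZZ Q_2$. Hence $V$ is factorial and $\Cl V=\ZZ H$.}

A {\it maximal singularity} of a mobile linear system
$\Sigma\subset|nH|$ is an exceptional divisor $E$ over $V$ with
$\ord_E\Sigma>n\,a(E)$, where $a(E)$ is the discrepancy.

{\bf Theorem 0.2.} {\it Every mobile linear system on $V$ is
transformed by some birational self-map into a system without maximal
singularities. Every birational map from $V$ to a Mori fibre space
becomes an isomorphism after composition with a birational self-map
of $V$. In particular, $V$ is not birational to a conic bundle or to
a del Pezzo fibration.}

We call the singular points of $V$, and the lines on $V$ through
them, the {\it special centres}. (An infinitely near point is not a
special centre.) Each special centre $Z$ defines a birational
involution $\tau_Z$, see Subsection 2.2. Let $B(V)$ be the group
generated by these involutions.

{\bf Theorem 0.3.} {\it The group $B(V)$ is the free product of the
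groups $\langle\tau_Z\rangle\cong\ZZ/2\ZZ$, the group $\Aut V$ is
finite, and $\Bir V=B(V)\rtimes\Aut V$.}

{\bf Proposition 0.1.} {\it A general quartic of either type
satisfies {\rm (R1)} and {\rm (R2)}, has 24 lines through each
singular point and has no non-trivial automorphisms. So $\Bir V$ is a
free product of 25, respectively 50, groups of order 2.}\vspace{0.3cm}

{\bf 0.3. The structure of the paper.} Factoriality is proved in
\S 1 by a Lefschetz-type argument. In \S 2 Theorems 0.2 and 0.3 are
reduced to a statement about special centres, which is proved in
\S\S 3--5. Proposition 0.1 is checked at the end of \S 5.

The proof in \cite{P} takes three things from \cite{P89,P24}: the
action of the involutions, the planes through one singular point, and
the infinitely near points. It then inverts eleven intersection
matrices. Its hardest step, the exclusion of a generator of $Q_1$,
occupies a section and uses two different methods.

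Here that step is reduced to one inequality (Proposition 4.1), which
has the same proof for every generator. The matrices are replaced by
B\'ezout's theorem (Lemma 3.1) and by projection from a singular
point (Subsection 5.1). What \cite{P} takes from \cite{P89,P24} is
proved here as well. Only general results are quoted, and they are
stated where they are used.\vspace{0.3cm}

{\bf 0.4. Earlier work.} Theorems 0.1--0.3 are due to Pukhlikov
\cite{P}. They extend the theorem of Iskovskikh and Manin \cite{IM}
and his own results on a node \cite{P89} and on a point of type $A_2$
\cite{P24}. The involutions and the plan of \S 2 come from
\cite{P89}. For factorial nodal quartics, rigidity was proved by
Mella \cite{Me}, and the relations between the involutions were found
by Shramov \cite{Sh}.

Proposition 3.1 is a special case of a theorem in \cite{Me}. The idea
of subtracting a multiple of the plane section is taken from
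\cite{CM,Me}; with only two double points it needs no local analysis.
Lemma 4.1 is Corti's argument for a node \cite[Theorem 3.10]{C00}.
The argument of \S 1 is the Lefschetz theorem for semismall maps
\cite{GM,dCM}, with integer coefficients. The K3 surface and the
curves in Proposition 4.1 are those of \cite[\S 3]{P}, where they
give the bound $m_1+\nu\leqslant2$ in our notation. We observe that
another combination of these curves gives $m_1+2\nu\leqslant3$. Local
inequalities for $cA_k$ points were found in \cite{KOPP,KOP}. We use
neither these nor the classification of divisorial contractions.

\section{Factoriality}

This section contains the proof of Theorem 0.1.\vspace{0.3cm}

{\bf 1.1. The ambient space.} Let $X\supset V_2$ be obtained from
$\PP^4$ by blowing up $o_1$ and then $o_2$, with the exceptional
divisors $\EE_1,\EE_2$. Throughout the paper a tilde means the strict
transform on $X$.

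The points $o_1,o_2$ define a subscheme of length two. Its ideal
sheaf is generated by quadrics and pulls back to ${\cal
O}_X(-\EE_1-\EE_2)$, so the class $V_2\sim2(2H-\EE_1-\EE_2)$ is free.
The base locus of $|H-\EE_1-\EE_2|$ is $\wt\ell$. As
$V_2\cdot\wt\ell=0$ and $\ell\not\subset V$, we obtain:
\begin{equation}\label{free}
\wt\ell\cap V_2=\emptyset,\quad\mbox{and}\quad
-K_{V_2}=H-Q_1-Q_2\ \mbox{ is free.}
\end{equation}

{\bf 1.2. Proof of Theorem 0.1.} Let $\phi$ be the morphism given by
$|V_2|$. A curve $\Gamma\neq\wt\ell$ contracted by $\phi$ has degree
zero with respect to both $H$ and $H-\EE_1-\EE_2$. Such curves exist
only for the first type, and are the strict transforms of the lines
in $\EE_1\cong\PP^3$ through $o_2$. Thus the contracted curves are
pairwise disjoint. So the fibres of $\phi$ have dimension at most 1,
and are finite outside a closed subset of dimension at most 2 in
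$\phi(X)$.

The set $U=X\setminus V_2$ is proper over the affine variety
$\phi(U)$. The sheaves $R^j\phi_*\ZZ$ vanish for $j>2$, and for
$j=1,2$ their supports have dimension at most 2. By Artin's theorem
\cite[Theorem 3.1.13]{L}, a constructible sheaf on an affine variety
of dimension $d$ has no cohomology in degrees above $d$. The Leray
spectral sequence and Lefschetz duality now give
$$
H_i(X,V_2;\ZZ)\cong H^{8-i}(U,\ZZ)=0\quad\mbox{for }i\leqslant3.
$$
Hence $H^1(V_2,\ZZ)=0$, and $H^2(V_2,\ZZ)\cong H^2(X,\ZZ)$ has the
basis $H,Q_1,Q_2$. The first fact implies that $\Pic V_2$ embeds in
$H^2(V_2,\ZZ)$, and the theorem follows. Q.E.D.

\section{Birational rigidity}

Here we construct the involutions and derive Theorems 0.2 and 0.3
from Theorem 2.1 below.\vspace{0.3cm}

{\bf 2.1. Notation and intersection numbers.} Fix a mobile system
$\Sigma\subset|nH|$, take general $D,D'\in\Sigma$ and set $M=\frac1nD$.
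On a birational model $Y$ we have the strict transform $M_Y$ and the
effective 1-cycle $M_Y^2=\frac1{n^2}D_Y\cdot D'_Y$. On $V_i$ we write
$M_i$, so that
$$
M_2\sim H-m_1Q_1-m_2Q_2 .
$$
Here $H^3=4$, $Q_i^3=2$ and all mixed products vanish. For the first
type $m_2\leqslant m_1$, because $m_1-m_2$ is the degree of $M_2$ on
the strict transform of a general generator of $Q_1$.

Let $B\cong\PP^1$ lie in the non-singular part of $Y$, let $G$ be the
exceptional divisor of its blow-up, and let $\mu=\mult_BM_Y$. For any
Cartier class $T$ on $Y$ we have $T\cdot G^2=-T\cdot B$, and
$G^3=2+K_Y\cdot B$. Therefore
\begin{equation}\label{curve}
(T-G)(M_Y-\mu G)^2=T\cdot M_Y^2-2\mu\,M_Y\cdot B
-\mu^2\bigl(2+(K_Y+T)\cdot B\bigr).
\end{equation}

{\bf 2.2. The involutions.} Let $o$ be a singular point of $V$ and
$Y\to V$ its blow-up, with the exceptional quadric $Q$. Write
$M_Y\sim H-mQ$ and $A=H-Q=-K_Y$. The system $|A|$ defines the
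projection $\pi\colon Y\to\PP^3$ from $o$. Writing $V$ in the form
(\ref{eq}) at $o$, we see that $\pi$ embeds $Q$, contracts the
finitely many lines through $o$, and is finite of degree 2 elsewhere.
Its Galois involution is $\tau_o$. We have
\begin{equation}\label{A}
A^2\cdot M_Y=4-2m,\qquad A\cdot M_Y^2=4-2m^2 .
\end{equation}
For the second type $Y$ is non-singular along $Q$, and
\begin{equation}\label{ruling}
\mult_RM_Y\leqslant m\quad\mbox{for every line }R\subset Q,
\end{equation}
since $Q$ is swept out by lines meeting $R$, on which $M_Y$ has
degree $m$.

Now let $L\ni o$ be a line on $V$ and $\mu=\mult_LM$. By (R1), its
strict transform lies in the non-singular part of $Y$ and meets $Q$
transversally at a non-singular point of $Q$. Let $W\to Y$ be its
blow-up, with the exceptional divisor $G$. The class $F=A-G=-K_W$ is
free and defines the projection $W\to\PP^2$ from $L$. The general
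fibre is a residual plane cubic, which meets $Q$ once and $G$ twice.
We take $Q$ as the zero section and let $\tau_L$ be the fibrewise map
$x\mapsto-x$. Using (\ref{curve}), we get
\begin{equation}\label{F}
F^2\cdot M_W=3-m-2\mu,\qquad
F\cdot M_W^2=4-2m^2-2\mu(1-m)-2\mu^2 .
\end{equation}

For a special centre $Z$ let $\mu_Z(\Sigma)$ be the number $m$ if
$Z=o$, and the number $\mu$ if $Z=L$. We call $Z$ {\it maximal} if
$\mu_Z(\Sigma)>1$.

{\bf Lemma 2.1.} {\it If $\mu_Z(\Sigma)>1$, then $\tau_Z\Sigma$ has
degree less than $n$. If $\mu_Z(\Sigma)<1$, then $Z$ is maximal for
$\tau_Z\Sigma$.}

{\bf Proof.} As $\pi$ contracts no divisors, $\tau_o$ is an
isomorphism in codimension one on $Y$, and
$M_Y+\tau_oM_Y=\pi^*\pi_*M_Y\sim(4-2m)A$. Thus
$$
\tau_oM_Y\sim(3-2m)H-(4-3m)Q,
$$
which proves both claims for $Z=o$.

A birational map between terminal varieties that are projective over
a common base, with relatively nef canonical classes, is an
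isomorphism in codimension one \cite[\S 3.8]{KM}. So $\tau_L$ acts on
the three-dimensional space $\Cl W\otimes\QQ$, fixing $F$ and $Q$.
This action is non-trivial. Otherwise $\tau_L$ would preserve $|A|$
and induce a projective transformation of $\PP^3$ fixing the quadric
$\pi(Q)$ pointwise. That would force $\tau_L=\tau_o$, and $\tau_o$
does not preserve $|H|$.

Hence $M_W+\tau_LM_W\sim\alpha Q+\beta F$. A general member of $|F|$
is a non-singular surface with trivial canonical class, so $\tau_L$
is biregular on it. Therefore $\tau_L$ preserves the intersection
numbers with $F^2$ and with $F\cdot Q$. Since $F^2\cdot Q=1$,
$F\cdot Q^2=-2$ and $F\cdot Q\cdot M_W=2m-\mu$, we get
$$
\alpha=2(3-m-2\mu),\qquad \beta-2\alpha=2(2m-\mu).
$$
So $\beta=12-10\mu$, and the coefficients of $H$ and $-G$ in
$\tau_LM_W$ are $11-10\mu$ and $12-11\mu$. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Reduction to special centres.} The rest of the paper is
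mainly devoted to the following fact.

{\bf Theorem 2.1.} (i) {\it If $\Sigma$ has a maximal singularity,
then some special centre is maximal.}

(ii) {\it At most one special centre is maximal.}

{\bf Proof of Theorem 0.2.} The first claim follows from (i) and
Lemma 2.1 by induction on $n$, with a self-map that lies in $B(V)$.
The rest follows from the Noether--Fano inequality \cite[Theorem
4.2]{C95}: a Mori fibre space $V'$ carries a very ample system such
that a birational map $V\dashrightarrow V'$ is an isomorphism
whenever the strict transform of this system has no maximal
singularities. Q.E.D.

{\bf Proof of Theorem 0.3.} Taking $V'=V$ above, we see that $B(V)$
and $\Aut V$ generate $\Bir V$. Automorphisms are projective and
permute the special centres, so they normalize $B(V)$.

If $Z$ is maximal for $\Sigma$, then $\mu_{Z'}(\Sigma)<1$ for all
$Z'\neq Z$. Indeed, if $\mu_{Z'}(\Sigma)=1$, then for $k\gg0$ both
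centres are maximal for the mobile system $k\Sigma+\tau_{Z'}|H|$,
contrary to (ii). By Lemma 2.1 and induction, a non-empty reduced
word in the involutions transforms $|H|$ into a system for which the
centre of the last involution applied is maximal. So no such word is
biregular, which gives both the free and the semi-direct product.

Finally, $\Aut V$ fixes $o_1$ and permutes the 24 points of (R1).
These lie on a unique quadric, which is irreducible, whereas the
fixed points of a non-trivial projective transformation of $\PP^3$
lie on two planes. So an automorphism fixing all 24 points acts
trivially on $\PP^3$. It is not $\tau_{o_1}$, so it is the identity.
Thus $\Aut V$ is finite. Q.E.D.

\section{The plane section lemma}

This section deals with the curves along which $M$ has multiplicity
greater than 1.\vspace{0.3cm}

{\bf 3.1. Surfaces through a plane section.} Let $P$ be a plane. By
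Theorem 0.1 it is not contained in $V$, so it cuts out a quartic
curve $C$, possibly non-reduced. Let $S$ be the section of $V$ by a
general hyperplane containing $P$.

The surfaces $\wt S$ move in a pencil with the base scheme $\Phi=\wt
P\cap V_2$, a curve on the non-singular surface $\wt P$. So at any
point of $\Phi$ at most one member of the pencil is singular, and
none is if $\Phi$ is non-singular there. Together with Bertini's
theorem, this shows that $S$ is normal and that $\wt S$ is
non-singular wherever two components of $\Phi$ meet. In particular,
{\it two distinct components of $\Phi$ have the same intersection
number on $\wt S$ as on $\wt P$}.

Suppose that $P\supset\ell$. By (\ref{free}), $\Phi$ contains no
exceptional curve of $\wt P\to P$ that meets $\wt\ell$. There is one
other exceptional curve, for the first type only, and its coefficient
in $\Phi$ is $\mult_{o_1}C-2$. So $\Phi$ is reduced by (R2), and
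{\it $\wt S\in|{-K_{V_2}}|$ is a non-singular K3 surface}. Its
non-singular rational curves have self-intersection
$-2$.\vspace{0.3cm}

{\bf 3.2. The lemma.} Let $P$ be arbitrary again. The multiplicity of
a curve at an infinitely near point means that of its strict
transform.

{\bf Lemma 3.1 (the plane section lemma).} {\it Let $B$ be a sum of
distinct components of $C$, each occurring in $C$ with coefficient 1.
If $\mult_{o_i}B<\deg B$ for $i=1,2$, then $M$ has multiplicity at
most 1 along some component of $B$.}

{\bf Proof.} Suppose not. Let $t$ be the largest number such that
$M|_S-tC$ is effective. As $M|_S$ and $C$ are distinct and have the
same degree, $t<1$. The effective $\QQ$-Cartier divisor
\begin{equation}\label{Delta}
\Delta=\frac{1}{1-t}\,(M|_S-tC)\sim_{\QQ}H|_S
\end{equation}
contains $\kappa B$ for some $\kappa>1$, and does not contain some
component $\Gamma$ of $C$. By (\ref{free}),
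$\mult_{o_1}\Gamma+\mult_{o_2}\Gamma\leqslant\deg\Gamma$. So on $\wt
P$ we have
$$
\wt B\cdot\wt\Gamma=\deg B\deg\Gamma-\sum_{i=1}^2
\mult_{o_i}B\,\mult_{o_i}\Gamma\geqslant\deg\Gamma .
$$
Pulling $\Delta$ back to $\wt S$, we get
$\deg\Gamma=\Delta\cdot\wt\Gamma\geqslant\kappa\deg\Gamma$, which is
absurd. Q.E.D.\vspace{0.3cm}

{\bf 3.3. Maximal curves.}

{\bf Proposition 3.1.} {\it An irreducible curve $B\subset V$ with
$\mu=\mult_BM>1$ is a line through a singular point of $V$.}

{\bf Proof.} We have $\mu^2\deg B\leqslant\deg M^2=4$, so $\deg
B\leqslant3$.

Suppose that $B$ is a twisted cubic. Put $T=2H-\sum Q_i$ on $V_2$,
where the sums are over the $i$ with $\mult_{o_i}B=1$. As $B$ is cut
out by quadrics, $T-G$ is free on the blow-up of $\wt B$. Since
$2m_i(\mu-m_i)\leqslant\frac12\mu^2$, formula (\ref{curve}) gives the
contradiction
$$
0\leqslant8-6\mu-5\mu^2+\sum2m_i(\mu-m_i)\leqslant8-6\mu-4\mu^2<0 .
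$$

So $B$ lies in a plane $P$. If $B$ is a line, we choose $P$ not
tangent to $V$ at a general point of $B$. By Lemma 3.1, either $B$ is
a line through a singular point, or $B$ is a conic and $C=2B$.

In the last case write $V$ as $b^2+t_1g_1+t_2g_2=0$, where
$P=\{t_1=t_2=0\}$. The common zeros of the cubics $g_1,g_2$ on $B$
form a subscheme of the singular scheme of $V$, which has length 3.
So $(g_1:g_2)$ maps $B$ to $\PP^1$ with degree at least $6-3$. Hence
$S$ is singular at two distinct points of $B$ at which $V$ is
non-singular. Write $M|_S=\beta B+\xi$, where $\xi$ does not contain
$B$. The 1-cycle $\xi$ has multiplicity at least $2\mu-\beta$ at both
points. Intersecting it with another hyperplane through $P$, we get
$4-2\beta\geqslant2(2\mu-\beta)$, that is, $\mu\leqslant1$. Q.E.D.

\section{Infinitely near points and lines}

We now prove Theorem 2.1 (i). Suppose that no special centre is
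maximal, but $\Sigma$ has a maximal singularity $E$.\vspace{0.3cm}

{\bf 4.1. Local tools and first reductions.} We quote two results.

{\it Inversion of adjunction} \cite[Theorem 5.50]{KM}. Let $G$ be a
non-singular divisor on a non-singular variety $Y$, and $\Theta$ an
effective $\QQ$-divisor not containing $G$. If $(G,\Theta|_G)$ is log
canonical, then so is $(Y,G+\Theta)$ near $G$.

{\it The $4n^2$-inequality and Corti's refinement} (\cite[Chapter 2,
Theorem 2.1]{Pbook}, \cite[Theorem 3.12]{C00}). Let $p$ be a
non-singular point of a three-fold $Y$, and let $M_Y$ come from a
mobile system as above. If $p$ is the centre of a non-canonical
singularity of $(Y,M_Y)$, then $\mult_pM_Y^2>4$. Suppose that $p$ is
such a centre for $(Y,M_Y-aQ)$, where $a\geqslant0$ and $Q\ni p$ is a
surface, non-singular at $p$. Write $M_Y^2=\Xi_h+\Xi_v$, where
$\Xi_v$ is the part contained in $Q$. Then for some $t\in(0,1]$
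\begin{equation}\label{corti}
\mult_p\Xi_h+t\,\mult_p\Xi_v\geqslant4(1+ta).
\end{equation}

{\bf Lemma 4.1.} {\it Let $G\cong\PP^1\times\PP^1$ lie in the
non-singular part of a model $Y$, and let $M_Y|_G$ have bi-degree
$(\alpha,\beta)$ with $\alpha,\beta\leqslant1$. Then $(Y,M_Y)$ has no
non-canonical singularity whose centre is a point or a curve in $G$.}

{\bf Proof.} For any ruling $f$ of $G$ write $M_Y|_G=cf+\Omega$,
where $\Omega$ does not contain $f$. Then $c\leqslant1$ and
$\Omega\cdot f\leqslant1$, so $(G,f+\Omega)$ is log canonical near
$f$. Hence $(G,M_Y|_G)$ is log canonical, and so is $(Y,G+M_Y)$ near
$G$. It remains to note that $G$ has order at least 1 along any
divisor with centre in $G$. Q.E.D.

The discrepancy divisors of the pair $(V,M)$ on $V_2$ and on $W$ are
$$
(1-m_1)Q_1+(1-m_2)Q_2\quad\mbox{and}\quad(1-m)Q+(1-\mu)G,
$$
and they are effective by assumption. So $E$ is exceptional over
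$V_1$, $V_2$ and $W$, and is a non-canonical singularity of the strict
transform of $M$ on each. In particular, on any of these models the
multiplicity along the centre of $E$ exceeds 1, unless that centre is
a singular point.

The centre of $E$ on $V$ is not a curve, by Proposition 3.1. It is
not a non-singular point, by the $4n^2$-inequality and $\deg M^2=4$.
The centre on $V_2$ does not lie in $Q_2$, by Lemma 4.1 with the
bi-degree $(m_2,m_2)$. So the centre on $V_1$ is a curve in $Q_1$, or
a point of $Q_1$ at which $V_1$ is non-singular.

From now on we use the notation of Subsection 2.2 with $o=o_1$,
$Y=V_1$, $Q=Q_1$ and $m=m_1$. The curve $M_1|_Q\subset\PP^3$ has
degree $2m\leqslant2$. It follows that $m>\frac12$, and that the
centre is a point or a generator of the cone.\vspace{0.3cm}

{\bf 4.2. Points of the cone.} Let the centre be a point $p$. If the
fibre of $\pi$ through $p$ is finite, a general member of $|A|$
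through $p$ gives $\mult_pM_1^2\leqslant4-2m^2$, contrary to the
$4n^2$-inequality. So $p$ lies on the strict transform of a line
$L\ni o_1$. Pass to $W$. The centre of $E$ there lies in the fibre
$f=Q\cap G$.

By (R1), $q_2,q_3,q_4$ give local coordinates at the point $\pi(L)$.
So by (\ref{eq}) the normal bundle of $L$ in $V_1$ is the kernel of
the map ${\cal O}^3\to{\cal O}(2)$ given by the three quadratic
monomials, that is, ${\cal O}(-1)^2$. Thus $G\cong\PP^1\times\PP^1$,
the class $F|_G$ has bi-degree $(1,1)$, and $M_W|_G$ has bi-degree
$(\mu,\,\mu+1-m)$. Lemma 4.1 implies that
$$
\mu>m .
$$
The coefficient of $f$ in $M_W|_Q$ is
$\mult_p(M_1|_Q)-\mu\leqslant2m-\mu<1$. Hence the centre of $E$ on
$W$ is a point $p'\in f$. We estimate $\mult_{p'}M_W^2$ in two ways.

Write $M_W^2=\Xi_h+\Xi_v$ with respect to $Q=H-A$. As $A$ is nef,
$$
\mult_{p'}\Xi_h\leqslant Q\cdot\Xi_h\leqslant H\cdot\Xi_h\leqslant4 .
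$$
Subtract $(1-t)\mult_{p'}\Xi_h\leqslant4(1-t)$ from (\ref{corti})
with $a=1-m$, and divide by $t$. This gives
$$
\mult_{p'}M_W^2\geqslant8-4m .
$$

On the other hand, let $\Gamma\subset W$ be an irreducible curve. If
$\Gamma\subset G$, then $\mult_{p'}\Gamma\leqslant F\cdot\Gamma$,
since $F|_G$ is very ample. Otherwise $\mult_{p'}\Gamma\leqslant
G\cdot\Gamma\leqslant A\cdot\Gamma$, since $G=A-F$. By (\ref{A}),
(\ref{F}) and $\mu>m$,
$$
\mult_{p'}M_W^2\leqslant(A+F)\cdot M_W^2
=8-4m^2-2\mu(1-m)-2\mu^2<8-4m^2-2m .
$$
The two estimates give $m<\frac12$, a contradiction.\vspace{0.3cm}

{\bf 4.3. Generators of the cone.} Let the centre be a generator $R$,
so that $\nu=\mult_RM_1>1$. By (\ref{ruling}), $V$ is of the first
type.

{\bf Proposition 4.1.} {\it The inequality $m_1+2\nu\leqslant3$
holds.}

{\bf Proof.} Let $P\supset\ell$ be the plane through $o_1$
corresponding to $R$. On $P$ the curve $C$ is given by
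$x_0q_3+q_4=0$. The binary form $q_3|_P$ is non-zero by (R2). It
vanishes at $o_2$, while $q_4|_P$ does not. Splitting off the common
factors of these two forms, we get
$$
C=C_0+L_1+\dots+L_r,\qquad r\leqslant2 .
$$
Here the $L_j\neq\ell$ are distinct lines through $o_1$, and $C_0$ is
irreducible of degree $d=4-r$, with multiplicity $d-1$ at $o_1$ and 1
at $o_2$.

The curves $\wt C_0$, $\wt L_j$, $\wt R$ are non-singular and
rational, so they are $(-2)$-curves on the K3 surface $\wt S$. The
$\wt L_j$ are disjoint, and on $\wt P$ we find
$$
\wt C_0\cdot\wt R=d-2,\qquad \wt C_0\cdot\wt L_j=\wt R\cdot\wt L_j=1 .
$$
As $S$ is general, the restriction of our linear system to $\wt S$
has no other fixed curves. Its mobile part gives a nef class
$$
\xi=M_2|_{\wt S}-b\wt R-b_0\wt C_0-\sum_{j=1}^r b_j\wt L_j,
\qquad b\geqslant\nu .
$$
Intersecting $\xi$ with $\wt C_0$, $\wt L_j$ and $Q_2|_{\wt S}$, we
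obtain
\begin{align*}
d-(d-1)m_1-m_2-(d-2)b+2b_0-\textstyle\sum_{j=1}^r b_j&\geqslant0,\\
1-m_1-b-b_0+2b_j&\geqslant0\qquad(1\leqslant j\leqslant r),\\
2m_2-b-b_0&\geqslant0 .
\end{align*}
Add these with the weights $2$, $1$ and $d$, respectively. All of
$b_0,\dots,b_r$ cancel, leaving
$$
2d(b-1)\leqslant r(1-m_1)-2(d-1)(m_1-m_2).
$$
Since $m_2\leqslant m_1\leqslant1$ and $r\leqslant d$, we get
$2(\nu-1)\leqslant1-m_1$. Q.E.D.

Now work over the generic point of $R$. Blow up the successive
centres of $E$, and stop at the first exceptional divisor with
negative discrepancy for $(V,M)$. Let $e_1,\dots,e_k$ be the
discrepancies that occur, $e_0=1-m$ that of $Q$, and
$\nu=\nu_1\geqslant\dots\geqslant\nu_k$ the multiplicities along the
centres. Each centre lies on the preceding exceptional divisor, and
$e_0,\dots,e_{k-1}\geqslant0$. So $e_i\geqslant e_{i-1}+1-\nu_i$, and
$$
\sum_{i=1}^k(\nu_i-1)>1-m .
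$$
By Proposition 4.1 each summand is at most $\frac12(1-m)$, so
$k\geqslant3$. By Noether's formula, the coefficient of $R$ in
$M_1^2$ is at least $\sum\nu_i^2$. As $A$ is nef and $A\cdot R=1$,
$$
4-2m^2\geqslant\sum_{i=1}^k\nu_i^2\geqslant
k+2\sum_{i=1}^k(\nu_i-1)>5-2m .
$$
This says that $m^2+(1-m)^2<0$. Theorem 2.1 (i) is proved.

\section{Uniqueness of the maximal centre. General quartics}

It remains to prove Theorem 2.1 (ii) and Proposition
0.1.\vspace{0.3cm}

{\bf 5.1. Proof of Theorem 2.1 (ii).} Suppose that two special
centres are maximal. By (\ref{free}),
\begin{equation}\label{two}
(H-Q_1-Q_2)^2\cdot M_2=4-2m_1-2m_2\geqslant0,
\end{equation}
so one of them is a line $L$, passing through a singular point $o$.
In the notation of Subsection 2.2 we have $\mu>1$. Since $F$ is nef,
(\ref{F}) gives $m<1$, so $o$ is not maximal. Let $o'$ be the other
singular point of $V$, if there is one. Three possibilities remain
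for the second centre.

{\bf The case of a line $L'\ni o'$.} If $L'$ meets $L$, then their
plane contains $\ell$, and by (R2) Lemma 3.1 applies to $B=L+L'$. If
the lines are skew, then $F\cdot L'=1$, and (\ref{F}) gives the
contradiction
$$
(\mult_{L'}M)^2\leqslant F\cdot M_W^2\leqslant4-2\mu-\tfrac32\mu^2<1 .
$$

{\bf The case of the point $o'$.} Let $P\supset\ell$ be the plane
spanned by $L$ and $o'$. The curve $C$ has multiplicity exactly 2 at
$o$ and $o'$. Let $N$ be the conic cut out on the K3 surface $\wt S$
by the exceptional quadric over $o'$. Define $\Delta$ by
(\ref{Delta}), and let $\Gamma$ be a component of $C$ not contained
in $\Delta$. Both $\wt L$ and $N$ have coefficient 1 in the pull back
of $C$, and more than 1 in that of $M$. So on $\wt S$ we have
$\Delta\geqslant\kappa(\wt L+N)$ with $\kappa>1$, and
$$
\deg\Gamma>(\wt L+N)\cdot\wt\Gamma
=\deg\Gamma-\mult_o\Gamma+\mult_{o'}\Gamma .
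$$
As $\mult_o\Gamma\leqslant1$, this forces $\mult_o\Gamma=1$ and
$o'\notin\Gamma$. Since $\wt\Gamma\cap\wt\ell=\emptyset$, the curve
$\Gamma$ is a line. The conic $C-L-\Gamma$ is then a pair of distinct
lines $L_1,L_2$ through $o'$. If $\delta_j$ is the coefficient of
$\wt L_j$ in $\Delta$, then $1=\Delta\cdot\wt
L_j\geqslant2\kappa-2\delta_j$, so $\delta_j>\frac12$. This
contradicts $1=\Delta\cdot\wt\Gamma\geqslant\delta_1+\delta_2$.

{\bf The case of a line $L'\ni o$.} Put $\mu'=\mult_{L'}M$ and
consider the divisor $\overline M=\pi_*M_Y$ of degree $4-2m$ in
$\PP^3$. Its projection from the point $\pi(L)$ has degree $F^2\cdot
M_W$, so its multiplicity at that point is
$$
(4-2m)-(3-m-2\mu)=1-m+2\mu .
$$
The same holds for $L'$. Along the line $\lambda$ joining the two
points, the multiplicity is at least the sum of these two
multiplicities minus the degree:
$$
\mult_\lambda\overline M\geqslant2\mu+2\mu'-2>2 .
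$$
Now $\pi^*\overline M=M_Y+\tau_oM_Y$, and $\tau_o$ is biregular over
the generic point of $\lambda$. So $\mult_\Gamma M_Y>1$ for some
curve $\Gamma$ with $\pi(\Gamma)=\lambda$.

If $\Gamma\not\subset Q$, then by Proposition 3.1 it is a maximal
line through $o'$, which has been excluded. So $\Gamma$ is a line on
$Q$, and by (\ref{ruling}) $V$ is of the first type. Then $\lambda$
passes through $\pi(o_2)$. The projection of $\overline M$ from this
point has the degree (\ref{two}), so
$$
\mult_\lambda\overline M\leqslant\mult_{\pi(o_2)}\overline M
=2m_2\leqslant2m_1<2 .
$$
This contradiction proves Theorem 2.1, and with it Theorems 0.2 and
0.3. Q.E.D.\vspace{0.3cm}

{\bf 5.2. Proof of Proposition 0.1.} Take $\ell=\{x_2=x_3=x_4=0\}$,
let $v\in\PP^3$ be its direction, and for the second type take
$o_2=(0:1:0:0:0)$. Fix $q_2$, with $q_2(v)\neq0$ for the second type.
Up to open conditions, $q_3$ is any cubic vanishing at $v$. The form
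$q_4$ is arbitrary for the first type, and is any quartic singular at
$v$ for the second.

{\it Lines.} By Bertini's theorem, the curve $\Lambda=\{q_2=q_3=0\}$
is irreducible of arithmetic genus 4 with at most one node, and $q_4$
cuts out 24 distinct points on it. For the second type we may add
$x_1g_3+g_4$ to the equation, where $g_i$ is any form of degree $i$
in $x_2,x_3,x_4$. Such forms have no common zeros on $Q_2$, so
Bertini's theorem also gives 24 lines through $o_2$.

{\it Condition} (R2). On a plane $P\supset\ell$, with coordinates
$(x_0:x_1:s)$, the pair $(q_3|_P,q_4|_P)$ runs through a vector space
of dimension at least 6. If $q_2|_P\neq0$, a non-reduced section not
containing $\ell$ has the equation $(x_0\alpha+\beta)^2$, where
$\alpha^2=q_2|_P$ and $\beta$ is a binary quadratic form, or the
equation $q_2|_P\cdot(x_0^2+ax_0s+bs^2)$. This is at least three
conditions, and the planes depend on two parameters. The planes with
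$q_2|_P=0$ depend on one parameter. For them (R1) excludes multiple
lines through $o_1$, so (R2) fails only if $q_3|_P=0$, which is again
three conditions.

{\it Automorphisms.} By Subsection 2.3, $\Aut V$ acts faithfully on
$\PP^3$. It preserves the ideal $(q_2,q_3,q_4)$ of the 24 points, and
hence the curve $\Lambda$. This curve has geometric genus at least 3,
so finitely many projective transformations preserve it. The
admissible forms $q_4$ separate the points of $\Lambda$. So for each
of these transformations $g\neq1$, the zero set on $\Lambda$ of a
general $q_4$ is not $g$-invariant. Q.E.D.

\begin{thebibliography}{99}\small

\bibitem{C95} Corti A., Factoring birational maps of threefolds after
Sarkisov, J. Algebraic Geom. {\bf 4} (1995), 223--254.

\bibitem{C00} Corti A., Singularities of linear systems and 3-fold
birational geometry, in: Explicit birational geometry of 3-folds,
London Math. Soc. Lecture Note Ser. {\bf 281}, 2000, 259--312.

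\bibitem{CM} Corti A., Mella M., Birational geometry of terminal
quartic 3-folds. I, Amer. J. Math. {\bf 126} (2004), 739--761.

\bibitem{dCM} de Cataldo M. A., Migliorini L., The hard Lefschetz
theorem and the topology of semismall maps, Ann. Sci. \'Ecole Norm.
Sup. {\bf 35} (2002), 759--772.

\bibitem{GM} Goresky M., MacPherson R., Stratified Morse theory,
Springer, 1988.

\bibitem{IM} Iskovskikh V. A., Manin Yu. I., Three-dimensional
quartics and counterexamples to the L\"uroth problem, Math. USSR-Sb.
{\bf 15} (1971), 141--166.

\bibitem{KM} Koll\'ar J., Mori S., Birational geometry of algebraic
varieties, Cambridge Univ. Press, 1998.

\bibitem{KOP} Krylov I., Okada T., Paemurru E., Local inequalities
for $cA_k$ singularities, arXiv:2508.21676.

\bibitem{KOPP} Krylov I., Okada T., Paemurru E., Park J.,
$2n^2$-inequality for $cA_1$ points and applications to birational
rigidity, arXiv:2205.12743.

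\bibitem{L} Lazarsfeld R., Positivity in algebraic geometry. I,
Springer, 2004.

\bibitem{Me} Mella M., Birational geometry of quartic 3-folds II: the
importance of being $\QQ$-factorial, Math. Ann. {\bf 330} (2004),
107--126.

\bibitem{P89} Pukhlikov A. V., Birational automorphisms of a
three-dimensional quartic with a quadratic singularity, Math.
USSR-Sb. {\bf 63} (1989), 457--482.

\bibitem{Pbook} Pukhlikov A. V., Birationally rigid varieties, Math.
Surveys Monogr. {\bf 190}, AMS, 2013.

\bibitem{P24} Pukhlikov A. V., Birational rigidity of quartic
three-folds with a double point of rank 3, arXiv:2410.15193.

\bibitem{P} Pukhlikov A. V., Factoriality and birational rigidity of
two families of singular quartic three-folds, arXiv:2512.22091.

\bibitem{Sh} Shramov C., Birational automorphisms of nodal quartic
threefolds, arXiv:0803.4348.

\end{thebibliography}

\end{document}
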